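\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sys}{\mathfrak{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sl}{\mathbf{Sl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ini}{\mathsf{i}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\blk}{\mathbin{\square}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}

\title{A basis theorem for Sch\"utzenberger products\\ of syntactic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

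\begin{document}
\maketitle

\begin{abstract}
Gehrke, Petri\c{s}an and Reggio described all the ultrafilter equations of the Boolean algebra $\B\oplus2$, which is dual to the local Sch\"utzenberger product of a syntactic space with a point. They suggested that much smaller bases should come from a notion of derived category. We construct such a category, with ultrafilters as arrows and a multivalued composition.

We prove that two schemes, saying that loops are idempotent and commute, form a basis whenever $\B$ is \emph{saturated}. This covers all algebras of regular languages closed under quotients and the full algebra recognised by any morphism into an arbitrary monoid, and it is preserved by the product. More generally, we extend the Basis Theorem of Almeida and Weil beyond regular languages, for every pseudovariety whose global has finite vertex rank. As an application, it is decidable whether a regular language lies in $\B\oplus2$ when $\B$ consists of all commutative languages.

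Finally, we show that the corresponding statement for arbitrary $\B$ is false. No countable family of semilattice pseudoidentities provides a basis for every $\B$, even if completeness is only required for regular languages. Bases modelled on word identities also fail to exist for the binary product of two saturated algebras.
\end{abstract}

\section{Introduction}

This paper concerns the passage from recognisers to equations in the duality-theoretic approach to formal languages. For regular languages this passage is well understood. Tilson's derived category \cite{Til} reduces a semidirect product to a question about paths in a graph, and the Basis Theorem of Almeida and Weil \cite{AW} turns identities between paths into identities between profinite words. Its proof requires a restriction, such as a bound on the number of vertices of the graphs involved; see \cite{RS}. For one layer of existential quantifiers, Simon's theorem on graph congruences leaves only two schemes:
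\begin{equation}\label{eq:classical}
uxv=uxxv\quad\text{and}\quad uxyv=uyxv,\qquad\text{whenever $\B$ satisfies } u=ux=uy.
\end{equation}

Beyond regular languages, profinite words are replaced by ultrafilters on words \cite{GGP}. Recognisers for a layer of quantifiers are available in great generality: for the existential quantifier in \cite{GPR16}, for semiring quantifiers in \cite{GPR20}, and as semidirect products in \cite{BCGK,BG}. Less is known about equations. Gehrke, Petri\c{s}an and Reggio \cite{GPR16} characterise $\B\oplus2$ for every $\B$ by an Egli--Milner condition. That condition quantifies over all factorisations of two ultrafilters, and it holds for every valid equation. The small bases that we know of outside the regular setting all concern unary numerical predicates. They are due to Gehrke, Krebs and Pin \cite{GKP}, to Czarnetzki and Krebs \cite{CK}, who allow quantifiers from any commutative variety, and to Za\"idi \cite{Zai}. The conclusion of \cite{GPR16} calls for small bases in general, and anticipates that derived categories and the remainder of the Stone--\v{C}ech compactification will be needed. We carry this out for a large class of algebras, and prove that bases of the classical shape do not exist for all of them.

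\medskip
\noindent\textbf{Contributions and Structure.}
After the preliminaries, Section~\ref{s:automata} introduces saturated Boolean algebras and presents their Sch\"utzenberger sums by infinite automata. Section~\ref{s:derived} constructs the derived category. In Section~\ref{s:equations} we prove our main result, Theorem~\ref{t:main}: the schemes \eqref{eq:classical}, read in this category, characterise $\B\oplus\B'$ for $\B$ saturated and $\B'$ regular. They also characterise existential quantification over arbitrary predicates on the values of the prefix and the suffix in any monoid. Theorem~\ref{t:basis} is the general basis theorem, and Corollary~\ref{c:comm} is a decidability result. In Section~\ref{s:limits} we show that neither hypothesis can be omitted. Theorem~\ref{t:universal} deals with the saturation of $\B$, and Theorem~\ref{t:binary} with the regularity of $\B'$. Complete proofs are given in the appendices.

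\section{Preliminaries}

\subsection{Ultrafilter equations and the Sch\"utzenberger sum}

Fix a finite alphabet $\Sigma$. The space of ultrafilters on $\Sigma^*$ is $\beta(\Sigma^*)$, and its clopens are the sets $\widehat L=\{\mu\mid L\in\mu\}$ for $L\subseteq\Sigma^*$. A language satisfies the \emph{equation} $\mu\approx\nu$ if it belongs to both ultrafilters or to neither. For $Y,Y'\subseteq\beta(\Sigma^*)$, we write $Y\approx Y'$ for the set of all equations $\mu\approx\nu$ with $\mu\in Y$ and $\nu\in Y'$. A set of equations \emph{characterises} a Boolean algebra if the members of the algebra are exactly the languages satisfying these equations. The image of $\mu$ in the free profinite monoid is denoted by $\overline\mu$.

Let $\B_1,\B_2$ be Boolean algebras of languages closed under the quotients $L\mapsto x^{-1}Ly^{-1}$. Their \emph{Sch\"utzenberger sum} $\B_1\oplus\B_2$ is the Boolean algebra generated by $\B_1$, $\B_2$ and the languages $L_1aL_2$ with $L_1\in\B_1$, $a\in\Sigma$, $L_2\in\B_2$. It is closed under quotients, and it is the algebra recognised by the local Sch\"utzenberger product of the two dual spaces \cite{GPR16}. We put $2=\{\emptyset,\Sigma^*\}$.

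\subsection{Categories and pseudovarieties}

We follow \cite{Til,AW} and compose arrows from left to right. Two paths or arrows are \emph{coterminal} if they have the same source and the same target. A finite category $C$ \emph{divides} a monoid $M$ if there are non-empty sets $\delta(f)\subseteq M$, one for each arrow $f$, such that
\begin{itemize}
\item $1\in\delta(f)$ if $f$ is an identity, and $\delta(f)\delta(g)\subseteq\delta(fg)$ if $fg$ is defined;
\item $\delta(f)\cap\delta(g)=\emptyset$ if $f$ and $g$ are distinct and coterminal.
\end{itemize}
The \emph{global} $g\V$ of a pseudovariety $\V$ of finite monoids consists of the finite categories that divide a member of $\V$.

A \emph{pseudopath} in a finite graph $G$ is a sequence of coterminal paths whose images, under any graph morphism from $G$ to a finite category, are eventually constant. A \emph{pseudoidentity} $\pi=\rho$ is a pair of pseudopaths with the same endpoints. It holds in $C$ if the two eventual images agree for every graph morphism $G\to C$. We say that $g\V$ has \emph{finite vertex rank} if it is defined by pseudoidentities over graphs with a bounded number of vertices. Let $\Sl$ be the pseudovariety of semilattices.

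\begin{theorem}[Simon; see {\cite[Chapter VIII]{Eil}} and \cite{Til}]\label{t:simon}
A finite category belongs to $g\Sl$ if and only if $x=xx$ and $xy=yx$ for all loops $x,y$ at a common object.
\end{theorem}

\section{Recognition by systems of automata}\label{s:automata}

We begin with the algebras to which our results apply. For a finite set $F$ of languages, write $u\sim_Fu'$ if $u^{-1}L=u'^{-1}L$ for all $L\in F$. This is a right congruence, and each $L\in F$ is a union of its classes.

\begin{definition}
A Boolean algebra $\B$ closed under quotients is \emph{saturated} if, for every finite $F\subseteq\B$, all unions of $\sim_F$-classes belong to $\B$.
\end{definition}

Informally, one may change the final states of the minimal automata without leaving $\B$.

\begin{lemma}\label{l:saturated}
The following Boolean algebras are saturated:
\begin{itemize}
\item any Boolean algebra of regular languages closed under quotients;
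\item $\{\tau^{-1}(P)\mid P\subseteq M\}$, for any morphism $\tau$ from $\Sigma^*$ onto any monoid $M$;
\item directed unions of saturated algebras;
\item $\B\oplus2$, whenever $\B$ is saturated.
\end{itemize}
\end{lemma}

The algebra in the second item has dual space $\beta(M)$. The length morphism onto $\N$ gives the setting of \cite{GKP}.

To treat prefixes and suffixes alike, we add end markers $\lm$ and $\rmk$. By an \emph{automaton} we mean a graph, possibly infinite, with edges labelled in $\Sigma\cup\{\lm,\rmk\}$ and two distinguished states $\ini,\fin$, subject to two conditions. Every state lies on a path from $\ini$ to $\fin$, and taking labels is a bijection from these paths onto $\lm\Sigma^*\rmk$. The path labelled $\lm w\rmk$ is the \emph{run} of $w$. A run visits $\ini$ only at its start and $\fin$ only at its end.

A \emph{segment} is a triple of words $\sigma=(u,x,v)$ with $uxv\in\lm\Sigma^*\rmk$. It is a \emph{cut} if $x=\varepsilon$. We write $\A(\sigma)$ for the part of the run on $uxv$ in the automaton $\A$ that reads $x$. Every path of $\A$ has this form, and cuts give empty paths, which we identify with states. We say that $\A'$ \emph{refines} $\A$ if $\A(\sigma)$ depends only on $\A'(\sigma)$.

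\begin{definition}
A \emph{system} is a non-empty family $\Sys$ of automata in which any two members have a common refinement. A set of segments, or a map with finite range defined on segments or on cuts, is \emph{admissible} if it depends only on $\A(\sigma)$ for some $\A\in\Sys$.

A \emph{labelling} is a map $\varphi$ from the edges of some $\A\in\Sys$ to a finite monoid $T$. It extends multiplicatively to paths, and hence to segments. It \emph{recognises $K$ through $Z\subseteq T$} if $K$ is the set of words whose run has value in $Z$. We denote by $\V\blk\Sys$ the set of languages recognised by labellings in monoids of $\V$.
\end{definition}

A labelling of $\A$ induces one of each refinement of $\A$. Thus finitely many admissible sets, admissible maps and labellings can always be read in a single automaton.

A product in a semilattice depends only on the set of its factors. It follows that $\Sl\blk\Sys$ is the Boolean algebra generated by the languages ``the run in $\A$ uses an edge of $E$'', for $\A\in\Sys$ and $E$ any set of edges of $\A$.

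\begin{proposition}\label{p:system}
Let $\B$ be saturated, and let $\B'$ be a Boolean algebra of regular languages closed under quotients. Then there is a system $\Sys(\B,\B')$ with $\B\oplus\B'=\Sl\blk\Sys(\B,\B')$.
\end{proposition}

\begin{proof}[Proof idea]
The state at a cut records the $\sim_F$-class of the prefix and the syntactic class of the suffix with respect to $F'$, for finite $F\subseteq\B$ and $F'\subseteq\B'$.
\end{proof}

\begin{example}\label{e:quantifier}
Let $\tau$ be a morphism from $\Sigma^*$ onto an arbitrary monoid $M$. Take the states $\ini$, $\fin$ and $M\times M$, with edges
\[
\ini\xrightarrow{\ \lm\ }(1,n),\qquad (m,\tau(a)n)\xrightarrow{\ a\ }(m\tau(a),n),\qquad (m,1)\xrightarrow{\ \rmk\ }\fin.
\]
For the system consisting of this automaton, $\Sl\blk\Sys$ is generated by the languages recognised by $\tau$ and the sentences $\exists x.\,R(\tau(w_{<x}),w_x,\tau(w_{>x}))$, where $R\subseteq M\times\Sigma\times M$ is arbitrary.
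\end{example}

\section{A derived category of ultrafilters}\label{s:derived}

For finite $M$, the automaton of Example~\ref{e:quantifier} is essentially the graph underlying the kernel category of Rhodes and Tilson \cite{RT}. For infinite $M$ it may have no cycles at all, as happens for the length morphism. The loops required in \eqref{eq:classical} appear only after compactification.

Fix a system $\Sys$. The admissible sets of segments form a Boolean algebra. Let $D$ be its dual space, and let $X\subseteq D$ be the clopen given by the set of cuts. Every segment determines a point of $D$, and every admissible map, in particular every labelling, extends continuously. Preimages of admissible sets under
\[
\src(u,x,v)=(u,\varepsilon,xv)\qquad\text{and}\qquad \tgt(u,x,v)=(ux,\varepsilon,v)
\]
are admissible. We therefore obtain continuous maps $\src,\tgt\colon D\to X$ that fix $X$ pointwise. The cuts $(\varepsilon,\varepsilon,v)$ all determine one isolated point $\ini\in X$, and the cuts $(u,\varepsilon,\varepsilon)$ determine an isolated point $\fin$.

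For admissible $S_1,\dots,S_n$, let $[S_1,\dots,S_n]$ be the language of the words $w$ that have a factorisation $\lm w\rmk=x_1\cdots x_n$ with $(x_1\cdots x_{k-1},\,x_k,\,x_{k+1}\cdots x_n)\in S_k$ for every $k$.

\begin{definition}
The \emph{derived category} of $\Sys$ has the points of $X$ as \emph{objects} and the points of $D$ as \emph{arrows}. We write $\xi\colon x\to y$ if $\src\xi=x$ and $\tgt\xi=y$. The \emph{product} of the arrows $\xi_1,\dots,\xi_n$ is the closed set
\[
\xi_1\cdots\xi_n:=\bigcap\bigl\{\widehat{[S_1,\dots,S_n]}\bigm| S_1\in\xi_1,\dots,S_n\in\xi_n\bigr\}\subseteq\beta(\Sigma^*).
\]
\end{definition}

The word ``category'' is used loosely: products are multivalued, and we only need those going from $\ini$ to $\fin$. For a single automaton, $D$ is the space of ultrafilters on its paths. For $\Sys(\B,2)$, the objects other than $\ini$ and $\fin$ form the dual space of $\B$.

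\begin{lemma}\label{l:product}
\textup{(a)} The set $\xi_1\cdots\xi_n$ is non-empty if and only if $\xi_1,\dots,\xi_n$ are consecutive arrows leading from $\ini$ to $\fin$.

\textup{(b)} Let $\varphi$ recognise $K$ through $Z$, and let $\mu\in\xi_1\cdots\xi_n$. Then $K\in\mu$ if and only if $\varphi(\xi_1)\cdots\varphi(\xi_n)\in Z$.
\end{lemma}

Let $\lambda$ be a graph morphism from a finite graph $G$ to the derived category, and let $\pi=(p_n)$ be a pseudopath in $G$ from $g$ to $g'$. For $\upsilon\colon\ini\to\lambda(g)$ and $\zeta\colon\lambda(g')\to\fin$, put
\[
\upsilon\,\lambda(\pi)\,\zeta:=\bigcap_N\ \overline{\bigcup_{n\ge N}\upsilon\,\lambda(p_n)\,\zeta},
\]
where $\lambda(p_n)$ is the list of the images of the edges of $p_n$. This set is non-empty by compactness. As $\widehat K$ is clopen, Lemma~\ref{l:product}(b) holds for its elements too, with $\varphi\lambda(\pi)$ understood as the eventual value of $\varphi\lambda(p_n)$.

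\section{Ultrafilter equations}\label{s:equations}

We can now read \eqref{eq:classical} in the derived category.

\begin{theorem}\label{t:main}
For every system $\Sys$, the Boolean algebra $\Sl\blk\Sys$ is characterised by the equations
\begin{equation}\label{eq:main}
\upsilon\,\xi\,\zeta\approx\upsilon\,\xi\,\xi\,\zeta\qquad\text{and}\qquad\upsilon\,\xi\,\eta\,\zeta\approx\upsilon\,\eta\,\xi\,\zeta,
\end{equation}
where $x$ is an object, $\upsilon\colon\ini\to x$, $\ \xi,\eta\colon x\to x$ and $\zeta\colon x\to\fin$. In particular, this holds for $\B\oplus2$ and $\B\oplus\B'$ whenever $\B$ is saturated and $\B'$ is regular, and for the algebras of Example~\ref{e:quantifier}.
\end{theorem}

Each equation involves a single object and at most four arrows. By Lemma~\ref{l:saturated}, the theorem applies to every term of the sequence $\B\oplus2$, $(\B\oplus2)\oplus2,\dots$ It is a special case of the following result.

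\begin{theorem}\label{t:basis}
Let $g\V$ be defined by a set $\mathcal I$ of pseudoidentities over graphs with at most $r$ vertices. For every system $\Sys$, the Boolean algebra $\V\blk\Sys$ is characterised by the equations
\begin{align}
\upsilon\,\zeta&\approx\upsilon\,\zeta,\label{eq:reg}\\
\upsilon\,\lambda(\pi)\,\zeta&\approx\upsilon\,\lambda(\rho)\,\zeta\qquad\text{for $\pi=\rho$ in $\mathcal I$},\label{eq:id}
\end{align}
where $\upsilon$, $\zeta$ and $\lambda$ range over all arrows and graph morphisms for which the products lead from $\ini$ to $\fin$.
\end{theorem}

The hypothesis holds, for example, for aperiodic monoids and for non-trivial pseudovarieties of groups \cite{Til}, which account for modular quantifiers. It also holds for $\mathcal J$-trivial monoids \cite{Kna}. The scheme \eqref{eq:reg} is not vacuous: it identifies any two elements of a product.

Three lemmas are needed. The first is a Myhill--Nerode argument, similar to those known for automata with monadic advice \cite{FP}.

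\begin{lemma}\label{l:regular}
A language satisfies \eqref{eq:reg} if and only if it is recognised by some labelling.
\end{lemma}

Now fix a labelling $\varphi$ in a finite monoid $T$. A \emph{colouring} is an admissible map $c$ on cuts for which $\ini$ and $\fin$ each form a colour class. These two colours are again called $\ini$ and $\fin$. Let $\Gamma_c$ be the finite graph whose vertices are the colours taken by $c$, with an edge $(c(\src\sigma),\varphi(\sigma),c(\tgt\sigma))$ for each segment $\sigma$ whose middle component is a single letter or marker. The \emph{value} of a path of $\Gamma_c$ is the product in $T$ of the middle components of its edges.

A path of $\Gamma_c$ may jump between states of equal colour any number of times, so it need not come from a word. This difficulty is familiar for profinite graphs with infinitely many vertices, where finite paths need not be dense \cite{AC}. In our setting a subset construction controls all the jumps at once.

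\begin{lemma}[Shadowing]\label{l:shadow}
Every colouring $c$ has a refinement $c'$ with the following property. If $\Gamma_{c'}$ has a path of value $m$ from $\alpha$ to $\alpha'$, then there is a segment $\sigma$ with $\varphi(\sigma)=m$ such that $\src\sigma$ lies in the $c$-class containing $\alpha$, and $\tgt\sigma$ lies in the $c$-class containing $\alpha'$.
\end{lemma}

\begin{lemma}\label{l:lift}
For each $r$ there is a colouring $c$ with the following property. For all colours $\alpha_1,\dots,\alpha_r$ there are objects $x_1,\dots,x_r$, with $x_k=\alpha_k$ whenever $\alpha_k\in\{\ini,\fin\}$, such that the value of any path from $\alpha_k$ to $\alpha_l$ in $\Gamma_c$ equals $\varphi(\xi)$ for some arrow $\xi\colon x_k\to x_l$.
\end{lemma}

\begin{proof}[Proof idea for Theorem~\ref{t:basis}]
Soundness comes from Lemma~\ref{l:product}. If $K$ satisfies the equations, Lemma~\ref{l:regular} gives a labelling that recognises it. Choose $c$ by Lemma~\ref{l:lift}, and form the syntactic category of $K$ over $\Gamma_c$. A failure of $\mathcal I$ in this finite category would lift to a failure of \eqref{eq:id}. So the category divides a monoid of $\V$, and the division provides the required labelling.
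\end{proof}

One purpose of small bases, emphasised in \cite{GPR16}, is to determine the regular languages in a class. Let $\mathcal C$ be the algebra of all commutative languages, regular or not. Thus $\mathcal C\oplus2$ allows arbitrary predicates on the letter counts of prefixes.

Let $K$ be regular, and let $T$ be the transition monoid of its minimal automaton. For a state $q$ and for $m\in T$, let $R_q,R_m\subseteq\N^\Sigma$ be the Parikh images of the set of words leading to $q$ and of the set of words inducing $m$, respectively. These sets are effectively semilinear \cite{Par}. Write $R_q$ as a finite union of linear sets, and let $\mathcal W_q$ consist of the rational spans of the periods of these linear sets. For a subspace $W$, put
\[
T_W:=\{m\in T\mid R_m\cap W\cap k\Z^\Sigma\neq\emptyset\text{ for all }k\ge1\}.
\]

\begin{corollary}\label{c:comm}
A regular language $K$ belongs to $\mathcal C\oplus2$ if and only if $qm=qmm$ and $qmm'=qm'm$ for all states $q$, all $W\in\mathcal W_q$ and all $m,m'\in T_W$. This condition is decidable.
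\end{corollary}

\section{The limits of basis theorems}\label{s:limits}

One would like a version of Theorem~\ref{t:main} for every $\B$, and for every binary sum. We show that there is none, even if arbitrary side conditions are allowed.

Say that $\mu\approx\nu$ has \emph{shape} $\pi=\rho$, for a monoid pseudoidentity $\pi=\rho$, if some continuous morphism sends the unordered pair $\{\pi,\rho\}$ to $\{\overline\mu,\overline\nu\}$. A pseudoidentity holds in $\Sl$ exactly when the same variables occur on its two sides. An equation has \emph{finite shape} if it has such a shape in which $\pi$ and $\rho$ are finite words.

Every morphism from $\Sigma^*$ to a finite monoid gives a labelling, with the markers sent to $1$. So each arrow determines a profinite word, and by Lemma~\ref{l:product}(b) the equations \eqref{eq:main} have the shapes \eqref{eq:classical}. The equations of \cite{GKP}, which rearrange or duplicate letters at two or three positions, have finite shape as well.

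In the next theorem $\Delta$ is a finite alphabet, $\Sigma=\Delta\sqcup\{a,b,\#,\$\}$ and $\Sigma_0=\Sigma\setminus\{\$\}$. The morphism $e$ erases $\#$ and $\$$. We consider the regular language
\[
K:=\{z\in\$\Sigma_0^*\mid e(z)\in a\Delta^*b\}.
\]

\begin{theorem}\label{t:universal}
Let $s,t$ be any two profinite words over $\Delta$ in which the same letters occur. There is a Boolean algebra $\B$ closed under quotients such that $K\notin\B\oplus2$, and every equation $\mu\approx\nu$ of $\B\oplus2$ with $K\in\mu$ and $K\notin\nu$ satisfies
\[
e(\overline\mu)=asb\qquad\text{and}\qquad e(\overline\nu)=bta.
\]
\end{theorem}

\begin{proof}[Proof idea]
We pad words converging to $asb$ and $bta$ with long blocks of $\#$. Near the prefixes of the padded words, $\B$ sees only the last few letters. Everywhere else it decides $K$.
\end{proof}

\begin{corollary}\label{c:countable}
Let $\mathcal I$ be any countable set of pseudoidentities of $\Sl$. There are a Boolean algebra $\B$ closed under quotients, over five letters, and a regular language outside $\B\oplus2$ that satisfies every equation of $\B\oplus2$ with a shape in $\mathcal I$. In particular, the valid equations of finite shape need not characterise $\B\oplus2$.
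\end{corollary}

For binary sums, finite shapes fail already when both spaces are $\beta(\{0,1,d\}^*)$. Let $\Sigma=\{0,1\}^2\cup\{d\}$, and let $\tau_1,\tau_2\colon\Sigma^*\to\{0,1,d\}^*$ be the two projections, both fixing $d$. Let $\B_j$ be the algebra of all languages recognised by $\tau_j$. Both $\B_j$ and its mirror image are saturated.

\begin{theorem}\label{t:binary}
Some language outside $\B_1\oplus\B_2$ satisfies every equation of finite shape that holds in $\B_1\oplus\B_2$. The same is true of $\B\oplus2$, where $\B$ is generated by $\B_1\cup\B_2$.
\end{theorem}

\begin{proof}[Proof idea]
Consider the words that repeat one pair of bit vectors many times. Whether the inner product is even can be read from any factor containing a full period, so equations of finite shape preserve it. A communication lower bound shows that the sum cannot express it.
\end{proof}

\section{Conclusion}

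The derived category anticipated in \cite{GPR16} exists, and for saturated algebras it reduces the Egli--Milner equations to the two classical schemes. Saturation lets us colour the states of an automaton freely. That freedom is used twice: to number the Nerode classes in Lemma~\ref{l:regular}, and to perform the subset construction in Lemma~\ref{l:shadow}. For arbitrary algebras and for general binary sums, Section~\ref{s:limits} rules out a basis of finite shape.

We have not determined exactly which algebras admit such a basis. Nor have we removed the bound on the vertex rank from Theorem~\ref{t:basis}, a restriction already present in the regular theory. In particular, Theorem~\ref{t:basis} does not subsume \cite{CK}, which treats only numerical predicates but allows every commutative variety. In their own special case, the equations of \cite{GKP} also remain more economical than ours, since they change at most three letters.

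\begin{thebibliography}{99}\small
\bibitem{AC} J.~Almeida and A.~Costa. Infinite-vertex free profinite semigroupoids and symbolic dynamics. \emph{J. Pure Appl. Algebra} 213, 2009.
\bibitem{AW} J.~Almeida and P.~Weil. Profinite categories and semidirect products. \emph{J. Pure Appl. Algebra} 123:1--50, 1998.
\bibitem{BCGK} C.~Borlido, S.~Czarnetzki, M.~Gehrke and A.~Krebs. Stone duality and the substitution principle. \emph{CSL 2017}, LIPIcs 82, 13:1--13:20.
\bibitem{BG} C.~Borlido and M.~Gehrke. Substitution Principle and semidirect products. \emph{Math. Structures Comput. Sci.}, 2023. arXiv:2106.12525.
\bibitem{CK} S.~Czarnetzki and A.~Krebs. Using duality in circuit complexity. \emph{LATA 2016}. arXiv:1510.04849.
\bibitem{Eil} S.~Eilenberg. \emph{Automata, Languages, and Machines}, Vol.~B. Academic Press, 1976.
\bibitem{FP} N.~Fijalkow and C.~Paperman. Monadic second-order logic with arbitrary monadic predicates. \emph{ACM Trans. Comput. Log.} 18, 2017.
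\bibitem{GGP} M.~Gehrke, S.~Grigorieff and J.-\'E.~Pin. A topological approach to recognition. \emph{ICALP 2010}.
\bibitem{GKP} M.~Gehrke, A.~Krebs and J.-\'E.~Pin. Ultrafilters on words for a fragment of logic. \emph{Theoret. Comput. Sci.} 610, 2016.
\bibitem{GPR16} M.~Gehrke, D.~Petri\c{s}an and L.~Reggio. The Sch\"utzenberger product for syntactic spaces. \emph{ICALP 2016}. arXiv:1603.08264.
\bibitem{GPR20} M.~Gehrke, D.~Petri\c{s}an and L.~Reggio. Quantifiers on languages and codensity monads. arXiv:1702.08841.
\bibitem{GS} S.~Ginsburg and E.~Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16, 1966.
\bibitem{IW} R.~Impagliazzo and R.~Williams. Communication complexity with synchronized clocks. \emph{CCC 2010}.
\bibitem{Kna} R.~Knast. Some theorems on graph congruences. \emph{RAIRO Inform. Th\'eor.} 17, 1983.
\bibitem{Par} R.~Parikh. On context-free languages. \emph{J. ACM} 13, 1966.
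\bibitem{RS} J.~Rhodes and B.~Steinberg. \emph{The $q$-theory of Finite Semigroups}. Springer, 2009.
\bibitem{RT} J.~Rhodes and B.~Tilson. The kernel of monoid morphisms. \emph{J. Pure Appl. Algebra} 62, 1989.
\bibitem{Til} B.~Tilson. Categories as algebra: an essential ingredient in the theory of monoids. \emph{J. Pure Appl. Algebra} 48, 1987.
\bibitem{Zai} M.~Za\"idi. Duality for the existential fragment of first-order logic on words with numerical predicates of a fixed arity. arXiv:2201.00872.
\end{thebibliography}

\appendix

\section{Addenda to Section~\ref{s:automata}}

\begin{proof}[Proof of Lemma~\ref{l:saturated}]
If $F$ consists of regular languages, then $\sim_F$ has finite index, and its classes are Boolean combinations of the finitely many quotients $Lv^{-1}$ with $L\in F$. If $\tau$ recognises the members of $F$, then its kernel refines $\sim_F$. The case of directed unions is immediate.

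Let $F_1\subseteq\B\oplus2$ be finite. Its members are Boolean combinations of languages $L$ and $La\Sigma^*$, with $L$ in some finite $F\subseteq\B$. Write $u\equiv u'$ if $u\sim_Fu'$ and the two words belong to the same languages $La\Sigma^*$, for $L\in F$ and $a\in\Sigma$. For a letter $b$, we have $ub\in La\Sigma^*$ if and only if $u\in La\Sigma^*$, or $u\in L$ and $b=a$. Hence $\equiv$ is a right congruence. The members of $F_1$ are unions of its classes, so it refines $\sim_{F_1}$. Any union of $\equiv$-classes is a finite union of sets $U\cap V$, where $U$ is a union of $\sim_F$-classes and $V$ is a Boolean combination of languages $La\Sigma^*$. It therefore belongs to $\B\oplus2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:system}]
Let $F\subseteq\B$ and $F'\subseteq\B'$ be finite. Write $[u]$ for the $\sim_F$-class of $u$, and $\langle v\rangle$ for the class of $v$ under the intersection of the syntactic congruences of the members of $F'$. There are finitely many classes $\langle v\rangle$, and they belong to $\B'$. Take the states $\ini$, $\fin$ and all pairs $([u],\langle v\rangle)$, with edges
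\[
\ini\xrightarrow{\ \lm\ }([\varepsilon],\langle v\rangle),\qquad
([u],\langle av\rangle)\xrightarrow{\ a\ }([ua],\langle v\rangle),\qquad
([u],\langle\varepsilon\rangle)\xrightarrow{\ \rmk\ }\fin.
\]
Along a run, the first components are forced from the left and the second components from the right. The state $([u],\langle v\rangle)$ lies on the run of $uv$. So this is an automaton. Enlarging $F$ and $F'$ refines it, and thus these automata form a system.

Given a set $E$ of edges, split it according to the label and the class $\langle v\rangle$. The words whose run uses an edge of $E$ then form a finite union of languages $L$, $L'$ and $LaL'$, where $L$ is a union of $\sim_F$-classes and $L'\in\B'$. By saturation this union lies in $\B\oplus\B'$. Conversely, for $L\in F$ and $L'\in F'$, each of $L$, $L'$ and $LaL'$ arises from a set of edges.
\end{proof}

\section{Addenda to Section~\ref{s:derived}}

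\begin{proof}[Proof of Lemma~\ref{l:product}]
(a) Suppose $\tgt\xi_k\ne\src\xi_{k+1}$, and let $C$ be an admissible set belonging to the first object but not to the second. Then $S_k=\tgt^{-1}(C)$ and $S_{k+1}=\src^{-1}(C^c)$ give an empty language $[S_1,\dots,S_n]$. The cases $\src\xi_1\ne\ini$ and $\tgt\xi_n\ne\fin$ are similar.

Conversely, suppose the arrows are consecutive and lead from $\ini$ to $\fin$. The clopens in the definition of the product form a directed family, so it suffices to show that each $[S_1,\dots,S_n]$ is non-empty. Read all the $S_k$ as sets of paths of one $\A\in\Sys$. Let $S'_n$ consist of the paths of $S_n$ that end in $\fin$. For $k<n$, let $C_k$ be the set of first states of the paths of $S'_{k+1}$, and let $S'_k$ consist of the paths of $S_k$ that end in $C_k$.

We have $S'_n\in\xi_n$. If $S'_{k+1}\in\xi_{k+1}$, then $C_k\in\src\xi_{k+1}=\tgt\xi_k$, so $S'_k\in\xi_k$. Thus $S'_1\in\xi_1$, and $S'_1$ contains a path starting at $\ini$. By construction this path can be continued by paths of $S'_2,\dots,S'_n$ in turn. The result is the run of a word in $[S_1,\dots,S_n]$.

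(b) Let $S_k\in\xi_k$ be the set of segments of value $\varphi(\xi_k)$. Then $[S_1,\dots,S_n]\in\mu$, and the run of every word in this language has value $\varphi(\xi_1)\cdots\varphi(\xi_n)$.
\end{proof}

\section{Addenda to Section~\ref{s:equations}}

\begin{proof}[Proof of Lemma~\ref{l:regular}]
One direction is Lemma~\ref{l:product}(b). For the other, let $K$ satisfy \eqref{eq:reg}. For every pair $(\upsilon,\zeta)\in D^2$, the possibly empty set $\upsilon\zeta$ is contained in $\widehat K$ or in its complement. By compactness there are $S\in\upsilon$ and $S'\in\zeta$ such that $[S,S']$ is contained in $K$ or in its complement. Finitely many of the corresponding clopen rectangles cover $D^2$, say those given by $(S_j,S'_j)$ for $1\le j\le h$. Read all these sets as sets of paths of one $\A\in\Sys$.

Call a run \emph{accepting} if it is the run of a word of $K$. Call two paths $p,p'$ from $\ini$ to a state $z$ \emph{equivalent} if, for every path $q$ from $z$ to $\fin$, the runs $pq$ and $p'q$ are both accepting or both not. Suppose that $p$ and $p'$ belong to the same sets $S_j$. Given $q$, there is $j$ with $p\in S_j$ and $q\in S'_j$. Then $pq$ and $p'q$ are both runs of words of $[S_j,S'_j]$. Hence $p$ and $p'$ are equivalent, and there are at most $k=2^h$ classes at each state.

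At each state, number the classes injectively by elements of $\{1,\dots,k\}$. Give the number $1$ to the only class at $\ini$. At $\fin$, use $1$ for accepting runs and $2$ for the others. Appending an edge $z\to z'$ maps classes at $z$ to classes at $z'$. Extend this map arbitrarily to a transformation of $\{1,\dots,k\}$, and label the edge by it. This labelling recognises $K$ through the set of transformations that fix $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:shadow}]
Read $c$ and $\varphi$ in one $\A\in\Sys$. For a state $z$, put
\[
R(z):=\{(c(z_0),\varphi(p))\mid p\text{ is a path of $\A$ from some state $z_0$ to $z$}\},\qquad c'(z):=(c(z),R(z)).
\]
The map $c'$ has finite range, so it is a colouring that refines $c$.

We claim that if $\Gamma_{c'}$ has a path of value $m$ from $(\gamma,R)$ to $(\gamma',R')$, then $(\gamma,m)\in R'$. For the empty path this holds because $(c(z),1)\in R(z)$. Suppose it holds for a given path, and append an edge of value $g$ from $(\gamma',R')$ to $(\gamma'',R'')$. This edge comes from an edge $z\to z'$ of $\A$ with value $g$, where $R(z)=R'$ and $R(z')=R''$. Since $(\gamma,m)\in R(z)$, some path of $\A$ of value $m$ leads from a state of colour $\gamma$ to $z$ itself. Extending it by $z\to z'$ gives $(\gamma,mg)\in R''$. This proves the claim.

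Now take a state $z$ with $c'(z)=(\gamma',R')$. By the claim, a path of $\A$ of value $m$ leads from a state of colour $\gamma$ to $z$. Any segment giving this path is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lift}]
Put $H(x,y):=\{\varphi(\xi)\mid\xi\colon x\to y\}$. For each $m\in T$, the set $\{(x,y)\mid m\in H(x,y)\}$ is closed in $X^2$, being the image of a clopen of $D$ under $(\src,\tgt)$. Since $T$ is finite, each $(x_1,\dots,x_r)\in X^r$ has a clopen neighbourhood $U_1\times\dots\times U_r$ such that
\begin{equation}\label{eq:box}
H(y,y')\subseteq H(x_k,x_l)\qquad\text{for all $k,l$ and all $y\in U_k$, $y'\in U_l$}.
\end{equation}
We may assume that $U_k$ contains $\ini$ only if $x_k=\ini$, and $\fin$ only if $x_k=\fin$.

Choose finitely many of these boxes covering $X^r$. Let $c_0$ colour a cut by the set of their sides that contain it, keeping $\ini$ and $\fin$ as separate colours. Then any product of $r$ classes of $c_0$ is contained in one of the boxes. Let $c$ be the refinement of $c_0$ given by Lemma~\ref{l:shadow}.

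Given colours $\alpha_1,\dots,\alpha_r$ of $c$, take a box containing the product of their $c_0$-classes. Let $(x_1,\dots,x_r)$ be the tuple for which that box was chosen. If $\alpha_k\in\{\ini,\fin\}$, then $x_k=\alpha_k$. A path of value $m$ from $\alpha_k$ to $\alpha_l$ gives, by Lemma~\ref{l:shadow}, a segment of value $m$ with source in $U_k$ and target in $U_l$. By \eqref{eq:box}, $m\in H(x_k,x_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis}]
\emph{Soundness.} Let $K$ be recognised by a labelling $\varphi$ in $M\in\V$. Viewed as a category with one object, $M$ belongs to $g\V$. Hence $\varphi\lambda(\pi)=\varphi\lambda(\rho)$ for every $\pi=\rho$ in $\mathcal I$. Both schemes now follow from Lemma~\ref{l:product}(b).

\emph{Completeness.} Let $K$ satisfy \eqref{eq:reg} and \eqref{eq:id}. By Lemma~\ref{l:regular}, some labelling $\varphi$ in a finite monoid $T$ recognises $K$ through some $Z\subseteq T$. Let $c$ be given by Lemma~\ref{l:lift} for tuples of length $r+2$. For coterminal paths $p,p'$ of $\Gamma_c$, write $p\equiv p'$ if
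\[
upv\text{ has value in }Z\iff up'v\text{ has value in }Z
\]
for all paths $u$ from $\ini$ to their source and $v$ from their target to $\fin$. This is a congruence on the free category over $\Gamma_c$. Coterminal paths of equal value are equivalent, so the quotient $C$ is a finite category.

We show that $C\in g\V$. Let $\pi=\rho$ be a member of $\mathcal I$ over a graph $G$, with $\pi=(p_n)$ and $\rho=(q_n)$ going from $g$ to $g'$. Consider a graph morphism $G\to C$, and lift it to a map $\theta$ sending vertices to colours and edges to paths of $\Gamma_c$. Take $n$ so large that the classes and the values of $\theta(p_n)$ and $\theta(q_n)$ have stabilised. Let $u$ be a path from $\ini$ to $\theta(g)$, and $v$ a path from $\theta(g')$ to $\fin$.

Apply Lemma~\ref{l:lift} to $\ini$, $\fin$ and the colours of the vertices of $G$. We obtain a graph morphism $\lambda$ from $G$ to the derived category such that $\varphi(\lambda(f))$ is the value of $\theta(f)$ for each edge $f$. We also obtain arrows $\upsilon\colon\ini\to\lambda(g)$ and $\zeta\colon\lambda(g')\to\fin$ having the values of $u$ and $v$. Both sides of \eqref{eq:id} are non-empty, and $K$ satisfies these equations. By Lemma~\ref{l:product}(b), $u\theta(p_n)v$ has value in $Z$ if and only if $u\theta(q_n)v$ does. As $u$ and $v$ were arbitrary, $\theta(p_n)\equiv\theta(q_n)$. Thus $C$ satisfies $\mathcal I$.

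Let $\delta$ witness that $C$ divides some $M\in\V$. For each edge $f$ of $\Gamma_c$, choose $\psi(f)\in\delta([f])$, where $[f]$ is its class in $C$. Then $\psi(p)\in\delta([p])$ for every path $p$. Read $c$ and $\varphi$ in one $\A\in\Sys$. Each edge of $\A$ determines an edge of $\Gamma_c$, so $\psi$ induces a labelling of $\A$ in $M$. The run of a word $w$ determines a path $p_w$ from $\ini$ to $\fin$ in $\Gamma_c$, whose value lies in $Z$ exactly when $w\in K$. If $\psi(p_w)=\psi(p_{w'})$, then $\delta([p_w])$ meets $\delta([p_{w'}])$, so $p_w\equiv p_{w'}$. Taking $u$ and $v$ empty, we get $w\in K\iff w'\in K$. Hence $\psi$ recognises $K$, and $K\in\V\blk\Sys$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorems~\ref{t:simon} and~\ref{t:basis}, $\Sl\blk\Sys$ is characterised by \eqref{eq:main} together with \eqref{eq:reg}. Let $\upsilon\colon\ini\to x$ and $\zeta\colon x\to\fin$. The object $x$ is itself a loop at $x$. For an admissible set of cuts $C\in x$ we have $[S,C,S']=[S\cap\tgt^{-1}(C),S']$, and therefore $\upsilon x\zeta=\upsilon\zeta$. Likewise $\upsilon xx\zeta=\upsilon\zeta$. So \eqref{eq:reg} is the case $\xi=x$ of the first scheme in \eqref{eq:main}. The particular cases follow from Proposition~\ref{p:system} and Example~\ref{e:quantifier}.
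\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:comm}]
Use the single automaton whose state after a prefix is its Parikh vector. As in Proposition~\ref{p:system}, $\Sl\blk\Sys=\mathcal C\oplus2$. The objects other than $\ini$ and $\fin$ are the ultrafilters $y$ on $\N^\Sigma$. The only loops at $\ini$ and $\fin$ are these objects themselves. Label each letter by its image in $T$, and the markers by $1$. Extending filter bases of sets of paths to ultrafilters, we see that:
\begin{itemize}
\item there is an arrow $\ini\to y$ whose value sends the initial state to $q$ if and only if $R_q\in y$;
\item there are arrows $y\to\fin$ of every value;
\item the set $T_y$ of values of loops at $y$ consists of the $m$ such that $(S-S)\cap R_m\ne\emptyset$ for all $S\in y$.
\end{itemize}
By Theorem~\ref{t:main}, Lemma~\ref{l:product} and minimality, $K\in\mathcal C\oplus2$ if and only if $qm=qmm$ and $qmm'=qm'm$ whenever $R_q\in y$ and $m,m'\in T_y$. It remains to compare the sets $T_y$ with the sets $T_W$.

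If $R_q\in y$, then $y$ contains one of the chosen linear sets. Let $W\in\mathcal W_q$ be the span of its periods. For each $k$, the ultrafilter $y$ also contains the intersection $S$ of this linear set with some coset of $k\Z^\Sigma$. Since $S-S\subseteq W\cap k\Z^\Sigma$, we get $T_y\subseteq T_W$.

For the converse we first describe $T_W$. The set $R_m\cap W$ is effectively a finite union of linear sets $b+\N E$, with $E$ finite \cite{GS}. If $m\in T_W$, then one of them meets $k!\,\Z^\Sigma$ for infinitely many $k$, so $b\in\Z E+k\Z^\Sigma$ for all $k$. As $\Z^\Sigma/\Z E$ is residually finite, $b\in\Z E$. In turn, if $b\in\Z E$ and $d$ is the sum of the elements of $E$, then $jd\in b+\N E$ for all large $j$, whence $m\in T_W$. So $m\in T_W$ if and only if $b\in\Z E$ for one of these linear sets. This is decidable.

Now let $W\in\mathcal W_q$ come from a linear set $p_0+\N p_1+\dots+\N p_h\subseteq R_q$, and put $\Lambda=\Z p_1+\dots+\Z p_h$. For $S\subseteq\Z^\Sigma$, take the proportion of tuples $(n_j)\in\{0,\dots,N-1\}^h$ with $p_0+\sum n_jp_j\in S$, and pass to the limit along a fixed non-principal ultrafilter on $N$. This defines a $\Lambda$-invariant finitely additive probability measure in which $R_q$ has measure one. Let $y$ be an ultrafilter containing all sets of measure one. Then $R_q\in y$, and every member of $y$ has positive measure.

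Let $m\in T_W$. The vector $d$ above lies in $W$, so a suitable multiple $d'$ of it lies in $\Lambda$ and has all its positive multiples in $R_m$. For $S\in y$, the translates $S+jd'$, $j\in\N$, have the same positive measure, so two of them meet. Thus $(S-S)\cap R_m\neq\emptyset$, and $T_W\subseteq T_y$.
\end{proof}

\section{Addenda to Section~\ref{s:limits}}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
Choose words $s_n\to s$ and $t_n\to t$, for $n\ge1$, all containing exactly the letters of $s$. We define integers $N_n$ and finite languages $P_n$ by induction. Take $N_n$ larger than $n$ and than the length of every word of $P_m$ for $m<n$. Let $h_n$ be the morphism sending each letter $c\in\Delta\cup\{a,b\}$ to $c\,\#^{2N_n}$, and put
\begin{gather*}
w_n:=\$\,\#^{2N_n}h_n(as_nb),\qquad w'_n:=\$\,\#^{2N_n}h_n(bt_na),\\
P_n:=\{uy\mid u\text{ is a prefix of $w_n$ or $w'_n$},\ |u|\ge N_n,\ y\in\Sigma_0^*,\ |y|\le n\}.
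\end{gather*}
The sets $P_n$ are pairwise disjoint. Let $P$ be their union. Factor each $z\in P_n$ as $z=z^-z^+$ with $|z^+|=n$, and note that $z^-$ is a prefix of $w_n$ or of $w'_n$. For $Y\subseteq\Sigma_0^*$, put $P[Y]:=\{z\in P\mid z^+\in Y\}$. Let $\B$ be the Boolean algebra generated by the quotients of the finite languages, of $K\setminus P$, and of the languages $P[Y]$. It is closed under quotients and contains $P=P[\Sigma_0^*]$.

\emph{The language $K$ is not in $\B\oplus2$.} Take finitely many generating quotients $x^{-1}Ly^{-1}$, and call the set of those containing a word $u$ its \emph{type}. Membership of $w$ in a language of $\B\oplus2$ built from these quotients depends only on the type of $w$ and on the set of pairs (type of $u$, $c$), where $c$ is a letter and $uc$ is a prefix of $w$.

Let $n$ be large, and let $u$ be a prefix of $w_n$ or $w'_n$ with $|u|\ge N_n$. If $L$ is one of the finite languages, then $xuy\notin L$. Otherwise $L\subseteq\$\Sigma_0^*$, so $xuy\in L$ requires $x=\varepsilon$ and $y\in\Sigma_0^*$. In that case $uy\in P_n$. Hence $uy\notin K\setminus P$, and whether $uy\in P[Y]$ depends only on the last $n$ letters of $u$. So the type of $u$ is a function of its last $n$ letters.

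The words $w_n$ and $w'_n$ have the same prefixes of length at most $N_n$, and both end in $\#^n$. In both words, the suffixes of length $n+1$ of the longer prefixes are exactly $\#^{n+1}$ and the words $\#^jc\#^{n-j}$, where $0\le j\le n$ and $c$ occurs in $asb$. So no language built from the chosen quotients separates $w_n$ from $w'_n$. But $w_n\in K$ and $w'_n\notin K$.

\emph{The equations that $K$ violates.} For $c\in\{a,b\}$, put
\[
O_c:=P\cap\bigcup_{c'\in\Sigma}P[c\Sigma_0^*]\,c'\,\Sigma^*\ \in\ \B\oplus2.
\]
We claim that $z\in P_n$ lies in $O_c$ if and only if $c$ occurs in $z^-$. If $c$ occurs in $z^-$, then at least $N_n$ letters precede it. The prefix of $z$ whose last $n$ letters start at this occurrence is proper and lies in $P_n$, so $z\in O_c$. Conversely, let $z'\in P[c\Sigma_0^*]$ be a proper prefix of $z$, say $z'\in P_m$. Comparing lengths gives $m\le n$. If $m<n$, then $|z'|<N_n$, so $z'\in\$\#^*$, which is impossible. Hence $m=n$, and the first letter of $z'^+$ is an occurrence of $c$ in $z^-$. This proves the claim.

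For $z\in P_n$, the word $e(z^-)$ is a prefix of $as_nb$ or of $bt_na$. There are four cases.
\begin{itemize}
\item If $z\notin O_a\cup O_b$, then $e(z^-)=\varepsilon$, and $z\in K$ if and only if $e(z^+)\in a\Delta^*b$.
\item If $z\in O_a\setminus O_b$, then $e(z^-)\in a\Delta^*$, and $z\in K$ if and only if $e(z^+)\in\Delta^*b$.
\item If $z\in O_b\setminus O_a$, then $e(z)$ starts with $b$, and $z\notin K$.
\item If $z\in O_a\cap O_b$, then $e(z^-)$ is $as_nb$ or $bt_na$. We have $z\in K$ if and only if it is the former and $z^+\in\#^*$.
\end{itemize}
Put $F:=O_a\cap O_b\cap P[\#^*]$. Since $K\setminus P\in\B$, the four cases show that $F$ and $K\setminus F$ belong to $\B\oplus2$. Moreover, $e$ takes the value $as_nb$ on $P_n\cap F\cap K$, and the value $bt_na$ on $(P_n\cap F)\setminus K$.

Let $\mu\approx\nu$ hold in $\B\oplus2$, with $K\in\mu$ and $K\notin\nu$. The language $K\setminus F$ is not in $\nu$, hence not in $\mu$. So $F\cap K\in\mu$, and therefore $F\in\nu$ and $F\setminus K\in\nu$. Since $\mu\neq\nu$ and $\B$ contains the finite languages, neither ultrafilter contains a finite set. Thus both contain $\bigcup_{n\ge n_0}P_n$ for every $n_0$. It follows that $e(\overline\mu)=\lim as_nb=asb$ and $e(\overline\nu)=\lim bt_na=bta$.
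\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:countable}]
Take $\Delta=\{c\}$ and $t=c$. Suppose that a continuous morphism sends the two sides of a member of $\mathcal I$ to $asb$ and $bca$. Each variable that occurs does so on both sides, so it is sent to one of the finitely many factors of $bca$. Hence $\mathcal I$ accounts for only countably many $s$. There are uncountably many non-empty profinite words over $\{c\}$, so we may choose $s$ outside this countable set. Let $\B$ be given by Theorem~\ref{t:universal}. If an equation of $\B\oplus2$ violated by $K$ had a shape in $\mathcal I$, composing with $e$ would contradict the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:binary}]
Both algebras in the statement lie between $\B$ and $\B\oplus\B$. It therefore suffices to find $K\notin\B\oplus\B$ such that no equation of finite shape that holds in $\B$ is violated by $K$.

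For $I,J\in\{0,1\}^n$, let $w(I,J):=\bigl((I_1,J_1)\cdots(I_n,J_n)\,d\bigr)^n$. Let $F$ be the set of all these words, for $n\ge1$. Then $F=\tau_1^{-1}(R)\cap\tau_2^{-1}(R)$ with $R=\{(Id)^n\mid n\ge1,\ I\in\{0,1\}^n\}$, so $F\in\B$. All singletons belong to $\B$ as well. Let $K\subseteq F$ consist of the words $w(I,J)$ for which $\sum_jI_jJ_j$ is even.

\emph{Equations of finite shape.} Let $\mu\approx\nu$ hold in $\B$, with $K\in\mu$ and $K\notin\nu$. Then $F\setminus K\in\nu$, and $\mu$ is not principal. Hence, for every $k$, the set of words with at least $k$ occurrences of $d$ belongs to $\mu$.

Let $E_0$ (respectively $E_1$) be the regular language of the words having a factor $dzd$ in which $z$ contains no $d$ and an even (respectively odd) number of letters $(1,1)$. Their closures $\overline{E_0}$ and $\overline{E_1}$ are ideals of the free profinite monoid. We have $\overline\mu\notin\overline{E_1}$ and $\overline\nu\notin\overline{E_0}$. If the equation had finite shape, then $\overline\mu$ would be a finite product of factors of $\overline\nu$. One of these factors would contain at least two occurrences of $d$, so it would lie in $\overline{E_0}\cup\overline{E_1}$. Being a factor of both $\overline\mu$ and $\overline\nu$, it lies in neither. This is a contradiction.

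\emph{The language $K$ is not in $\B\oplus\B$.} We use a standard argument from communication complexity; compare \cite{IW}. Each member of $\B$ is a finite union of languages $L_1\cap L_2$ with $L_j\in\B_j$. Suppose $K\in\B\oplus\B$. Then $K$ is a Boolean combination of $k\geq1$ languages, each of the form $L_1\cap L_2$ or $(L_1\cap L_2)\,a\,(L'_1\cap L'_2)$ with $a\in\Sigma$.

Fix $n$, put $\ell=n(n+1)$, and identify $w(I,J)$ with $(I,J)$. Once the position of the distinguished letter $a$ is fixed, membership in such a language is a condition on $I$ together with a condition on $J$. So the $k$ languages induce sets $U_1,\dots,U_k\subseteq\{0,1\}^n\times\{0,1\}^n$, each of which is a union of at most $\ell$ rectangles.

Start from the whole square, with all indices active. As long as one of the rectangles of an active $U_j$ has relative density at least $(2k\ell)^{-2}$ in the current rectangle, intersect the two and make $j$ inactive. This happens at most $k$ times. Afterwards, each of the at most $k\ell$ rectangles of the active sets has a side of relative density less than $(2k\ell)^{-1}$ in the corresponding side of the current rectangle. Deleting these small sides leaves at least half of each side of the current rectangle.

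We obtain a rectangle $A\times A'$ of density at least $\frac14(2k\ell)^{-2k}$ that is contained in or disjoint from each $U_j$. The inner product modulo $2$ is therefore constant on it. For $I_0\in A$, the sets $A-I_0$ and $A'$ span orthogonal subspaces of $\mathbb F_2^n$, so $|A|\,|A'|\le2^n$. Hence
\[
\tfrac14\bigl(2kn(n+1)\bigr)^{-2k}\le2^{-n},
\]
which is false for large $n$.
\end{proof}

\end{document}
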